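\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}^\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\recalledname}{}
\newtheorem*{recalledinner}{\recalledname}
\newenvironment{recalled}[1]{\renewcommand{\recalledname}{Theorem~\ref{#1}}\begin{recalledinner}}{\end{recalledinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
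\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Solenoids that embed in no foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R30, 54F15, 37B05, 20F65}
\keywords{Solenoids, minimal sets of foliations, tiling spaces}

\begin{abstract}
In every dimension at least four we construct a homogeneous solenoid, with simply connected leaves, that is not a minimal set of any topological foliation of any codimension. The obstruction is a mod~$2$ self-intersection class determined by the holonomy. It also shows that no fixed codimension suffices for aspherical solenoids or for tiling spaces.
\end{abstract}
\maketitle

\section{Introduction}

Is every solenoid a minimal set of some foliation? By a \emph{solenoid} we mean the inverse limit of an infinite tower of nontrivial finite coverings of closed connected $p$-manifolds~\cite{McCord}. Such a space is locally the product of $\R^p$ and a Cantor set. The question is whether its leaves can be completed to a $p$-dimensional foliation of a manifold.

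One-dimensional solenoids occur as minimal sets of smooth flows; see for example Markus--Meyer~\cite{MM}. Clark and Hurder~\cite{CH} realised solenoids over tori in smooth foliations and raised the general embedding problem. Hurder restated it in~\cite[Problem~6.10]{Hurder}, for foliations of class $C^r$ with $r\geq1$. The obstructions that we know from the literature are of two kinds. Those of Clark--Fokkink~\cite{CF} for solenoids and of Clark--Hunton~\cite{ClarkHunton} for tiling spaces are topological, and concern small codimension. Those of Hurder~\cite[Theorems~1.5 and~1.6]{Hurder} hold in all codimensions, but they need the foliation to be $C^1$, and his examples are not solenoids.

We show that the answer is negative even in the weakest form of the problem. The foliation is only required to be continuous, the codimension is arbitrary, and the ambient manifold may be noncompact. The following setting covers both solenoids and the tiling spaces that we shall consider.

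\begin{convention}\label{convention}
Let $M$ be a closed connected $p$-manifold, and let $\Pi=\pi_1(M)$ act on a Cantor set $K$, equipped with a metric. We write $S=(\wt M\times K)/\Pi$ for the suspension. Its \emph{leaves} are the images of the sets $\wt M\times\{x\}$. A \emph{foliated embedding of codimension $q$} is a continuous injection of $S$ into a $(p+q)$-manifold with a topological foliation of codimension $q$, taking each leaf into a leaf. Manifolds are second countable and have no boundary.
\end{convention}

Solenoids correspond to $K=\varprojlim\Pi/\Pi_i$, for a strictly decreasing sequence of subgroups $\Pi_i$ of finite index. If the $\Pi_i$ are normal then $S$ is a homogeneous space~\cite{McCord}. If $K$ is the profinite completion of $\Pi$ then $S$ is called the \emph{universal solenoid} over~$M$.

\begin{theorem}\label{thm:main}
For every $p\geq4$ there is a closed, oriented, smooth $p$-manifold whose universal solenoid $S$ has simply connected leaves and has no foliated embedding of any codimension. In particular, $S$ is not homeomorphic to a minimal set, or to any other union of leaves, of a $p$-dimensional topological foliation of a manifold.
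\end{theorem}

As far as we know, these are the first solenoids shown not to embed in any topological foliation. They have equicontinuous dynamics and trivial holonomy groups. Like all $p$-dimensional compacta, they embed in $\R^{2p+1}$ as topological spaces.

\subsection{The embedding obstruction}

All homology and cohomology has coefficients in $\F$. A nonempty space is \emph{$q$-acyclic} if its reduced homology vanishes in degrees at most $q$. Topological terms applied to a poset $P$ refer to its order complex $|P|$.

\begin{definition}
Let $P$ be a poset and let $T\subseteq\Pi$. A \emph{$T$-labelling} of $P$ assigns an element $s_{\tau\sigma}\in T$ to each pair $\sigma\leq\tau$, so that $s_{\upsilon\tau}s_{\tau\sigma}=s_{\upsilon\sigma}$ whenever $\sigma\leq\tau\leq\upsilon$. An \emph{$\varepsilon$-pseudo-orbit} for the labelling is a family $(x_\sigma)_{\sigma\in P}$ in $K$ such that $\dist(s_{\tau\sigma}x_\sigma,x_\tau)\leq\varepsilon$ for all $\sigma\leq\tau$.
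\end{definition}

\begin{definition}\label{def:obstructed}
Let $q\geq1$ and $A=(\Z/2)^{q+1}$. The action of $\Pi$ on $K$ is \emph{$q$-obstructed} if there are a finite set $T\subseteq\Pi$ and an integer $\nu$ with the following property. For every $\delta>0$ there is an $\eta>0$ such that, for every $\varepsilon>0$, one can find:
\begin{enumerate}[(i)]
\item a $q$-acyclic poset $P$ of dimension at most $\nu$, with a free action of $A$;
\item a $T$-labelling of $P$ with $s_{a\tau,a\sigma}=s_{\tau\sigma}$ for all $a\in A$; and
\item an $\varepsilon$-pseudo-orbit with $\eta\leq\dist(x_\sigma,x_{a\sigma})\leq\delta$ for all $\sigma\in P$ and all nontrivial $a\in A$.
\end{enumerate}
\end{definition}

In words, there are arbitrarily small clusters of $2^{q+1}$ sheets that travel together and are permuted by $A$, over a base that has the cohomology of $BA$ up to degree~$q$.

\begin{theorem}\label{thm:obstruction}
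Let $S$ be as in Convention~\ref{convention}. If the action of $\Pi$ on $K$ is $q$-obstructed, then $S$ has no foliated embedding of codimension at most $q$.
\end{theorem}

The obstruction is a cohomology class of degree $q$. It lives on a complex built from $P$, and this complex need not map to $S$. That is why a $4$-dimensional space can be obstructed in every codimension.

\subsection{A criterion for solenoids}

For solenoids, Definition~\ref{def:obstructed} can be verified by group theory.

\begin{theorem}\label{thm:criterion}
Let $S$ be a solenoid, with $\Pi$ and $K$ as in Convention~\ref{convention}, and let $q\geq1$. Let $X\to Y$ be a regular covering of a finite connected simplicial complex, with deck group $\Lambda$, and let $\rho\colon\pi_1(Y)\to\Pi$ be a homomorphism. Suppose that:
\begin{enumerate}[(i)]
\item $X$ is $q$-acyclic;
\item $\rho(\pi_1(X))$ acts trivially on $K$, so that $\Lambda$ acts on $K$; and
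\item some elementary abelian $2$-subgroup of $\Lambda$ has an infinite orbit in $K$.
\end{enumerate}
Then $S$ has no foliated embedding of codimension at most $q$.
\end{theorem}

One may compare this with the bound of Mann and Su~\cite{MannSu} on the rank of an elementary abelian group acting on a compact manifold. Their theorem does not apply here, because holonomy provides only germs. The germ that takes $x$ to $ax$ may be defined on a neighbourhood much smaller than the distance from $x$ to $ax$. The finiteness of $Y$ supplies the missing uniformity.

Recall that a group is of \emph{type $F_{q+1}$}, for $q\geq1$, if it is the fundamental group of a finite complex with $q$-connected universal cover. To treat all codimensions with one solenoid we use the following group.

\begin{theorem}\label{thm:group}
There is a finitely presented, residually finite group $G$ such that, for every $q\geq1$, some subgroup $\Lambda_q\leq G$ is of type $F_{q+1}$ and contains an infinite elementary abelian $2$-group.
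\end{theorem}

The group $G$ is explicit. It is built from the iterates of the polynomial $t^2+t+1$ over $\F$.

\subsection{Applications to laminations with contractible leaves}

The fundamental groups in Theorem~\ref{thm:main} have torsion. In any fixed codimension this can be avoided.

\begin{corollary}\label{cor:aspherical}
For every $q$ there is a homogeneous solenoid over a closed aspherical manifold, with contractible leaves or with leaves covering that manifold regularly, that has no foliated embedding of codimension at most $q$.
\end{corollary}

We shall prove this with regular coverings as leaves, so that the leaves are aspherical. For Euclidean leaves we turn to tiling spaces. The suspension over the $p$-torus of a free minimal subshift of $\{0,1\}^{\Z^p}$ is the hull of a repetitive aperiodic tiling of $\R^p$ by cubes of two colours. The obstruction of Clark and Hunton~\cite{ClarkHunton} for tiling spaces is in codimension one. For foliated embeddings we obtain a bound that grows with the dimension.

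\begin{theorem}\label{thm:tiling}
For every $p\geq4$ there is a free minimal subshift of $\{0,1\}^{\Z^p}$ whose suspension has no foliated embedding of codimension at most $p-3$.
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:holonomy} extracts a cocycle of germs from a foliated embedding. Section~\ref{sec:BU} contains a Borsuk--Ulam theorem for diagrams of discs, from which we deduce Theorem~\ref{thm:obstruction} in Section~\ref{sec:obstruction}. The group $G$ is constructed in Section~\ref{sec:group}, which is independent of the other sections. Theorems~\ref{thm:criterion} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:aspherical} and Theorem~\ref{thm:tiling} in Section~\ref{sec:applications}.

\section{Foliated embeddings and holonomy}\label{sec:holonomy}

We refer to~\cite{CC} for foliations and their holonomy. First we relate the two assertions of Theorem~\ref{thm:main}.

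\begin{lemma}\label{lem:saturated}
Let $S$ be as in Convention~\ref{convention}. Every homeomorphism $F$ from $S$ onto a union of leaves of a $p$-dimensional foliation is a foliated embedding.
\end{lemma}

\begin{proof}
Consider a plaque contained in $F(S)$. Since $K$ is totally disconnected, $F^{-1}$ locally maps this plaque into a slice $\R^p\times\{x\}$ of a chart of $S$. By invariance of domain, its image is open in the leaf topology of $S$. So the preimages of the ambient leaves partition each leaf of $S$ into open sets, and only one of these can be nonempty.
\end{proof}

The next definition is that of a Haefliger cocycle~\cite{Haefliger71}, written out for a group action.

\begin{definition}\label{def:cocycle}
A \emph{holonomy cocycle of codimension $q$} for the action of $\Pi$ on $K$ consists of a continuous map $\varphi\colon K\to\R^q$ and germs of homeomorphisms
\[
h(g,x)\colon(\R^q,\varphi(x))\to(\R^q,\varphi(gx)),\qquad g\in\Pi,\ x\in K,
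\]
such that:
\begin{enumerate}[(i)]
\item $h(g'g,x)=h(g',gx)\circ h(g,x)$; and
\item each $h(g,x)$ has a representative whose germ at $\varphi(x')$ is $h(g,x')$ for all $x'$ near $x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cocycle}
If $S$ has a foliated embedding $F$ of codimension $q$, then there is a holonomy cocycle of codimension $q$ for which $\varphi$ is locally injective.
\end{proposition}

\begin{proof}
Fix $m\in\wt M$ and identify $x\in K$ with $[m,x]\in S$. Partition $K$ into finitely many clopen sets $K_i$ such that $F(K_i)$ lies in the domain of a foliation chart $(u_i,v_i)\colon U_i\to\R^p\times\R^q$. Set $\varphi=v_i\circ F$ on $K_i$.

A leaf meets a chart in countably many plaques. Hence a connected set that lies in one leaf and one chart lies in one plaque. In particular, paths and homotopies with image in a leaf are continuous for the leaf topology.

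For $g\in\Pi$ choose a path $\gamma_g$ in $\wt M$ from $m$ to $g^{-1}m$. Then $t\mapsto F[\gamma_g(t),x]$ is a path in a leaf from $F(x)$ to $F(gx)$. Let $h(g,x)$ be its holonomy germ in the chosen charts. Since $\wt M$ is simply connected, this does not depend on $\gamma_g$. Taking $\gamma_{g'g}$ to be $\gamma_g$ followed by $g^{-1}\gamma_{g'}$ gives~(i). For $x'$ near $x$, the holonomy is computed from the same chain of charts and the same local transition maps. This gives~(ii).

Now fix $x_0\in K_i$. Choose a closed disc $D\subseteq\wt M$ about $m$ that embeds in $M$, and a neighbourhood $C\subseteq K_i$ of $x_0$, such that $F[D\times C]\subseteq U_i$. For $x\in C$, the set $F[D\times\{x\}]$ lies in the plaque $v_i^{-1}(\varphi(x))$. Thus $j_x:=u_i\circ F[-,x]\colon D\to\R^p$ is injective. The map $j_{x_0}$ has degree $\pm1$ over $j_{x_0}(m)$, and so does $j_x$ for $x$ near $x_0$. For these $x$, the set $F[D\times\{x\}]$ therefore contains the point with coordinates $(j_{x_0}(m),\varphi(x))$. Since $F$ is injective, $\varphi$ is injective near $x_0$.
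\end{proof}

\section{A Borsuk--Ulam theorem for diagrams of discs}\label{sec:BU}

A \emph{diagram} over a poset $P$ is a functor from $P$ to spaces. If a group $A$ acts on $P$, we call a diagram $D$ \emph{invariant} if $D\circ a=D$ for all $a\in A$. A \emph{diagram of $q$-discs} is one in which every space is homeomorphic to $\R^q$ and every map is an open embedding.

The idea of replacing germs by embeddings of discs is due to Segal~\cite{Segal}. The class $e$ below is the usual obstruction to double points, as in Haefliger~\cite{Haefliger61} and in the parametrised Borsuk--Ulam theorem of Dold~\cite{Dold}. Bounding ranks by finding zeros of polynomials is familiar from transformation groups; see for example~\cite{Carlsson}.

\begin{proposition}\label{prop:BU}
Let $q\geq1$ and let $A=(\Z/2)^{q+1}$ act freely on a finite-dimensional, $q$-acyclic poset $P$. Let $D$ be an invariant diagram of $q$-discs over $P$, and let $Z_\sigma\subseteq D_\sigma$ be a subdiagram of nonempty contractible open sets. Then $Z_\sigma\cap Z_{a\sigma}\neq\emptyset$ for some $\sigma\in P$ and some nontrivial $a\in A$.
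\end{proposition}

The subdiagram $Z$ is not assumed to be invariant. The intersection is taken in $D_\sigma=D_{a\sigma}$.

\begin{proof}
Write $X=|P|$. An element of $A$ that preserves a chain fixes each of its members, so $A$ acts freely on $X$. For a diagram $F$ over $P$, the homotopy colimit $\hocolim F$ is assembled from the spaces $\Delta^k\times F_{\sigma_0}$, one for each chain $\sigma_0<\dots<\sigma_k$. It projects to $X$. A map of diagrams that is a weak equivalence at each object induces a weak equivalence of homotopy colimits. If $F$ is invariant then $A$ acts freely on $\hocolim F$, and we write $E(F)$ for the quotient.

\smallskip
\emph{Step 1: the self-intersection class.}
Let $\Z/2$ act antipodally on $S^\infty$ and by interchanging the factors on $D_\sigma\times D_\sigma$. Define
\[
F_\sigma=S^\infty\times_{\Z/2}(D_\sigma\times D_\sigma),\qquad
F'_\sigma=S^\infty\times_{\Z/2}\{(z,z')\in D_\sigma\times D_\sigma\mid z\neq z'\}.
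\]
Since the maps of $D$ are injective, both are invariant diagrams. Identify $D_\sigma$ with $\R^q$ and use the coordinates $z+z'$ and $z-z'$. Then $F_\sigma$ is the sum of $q$ copies of the tautological line bundle over $\RP\times\R^q$, and $F'_\sigma$ is the complement of the zero section. So $H^j(F_\sigma,F'_\sigma)$ vanishes for $j<q$, and for $j=q$ it is $\F$, generated by the Thom class. The image of the Thom class in $H^q(F_\sigma)$ is $w^q$, where $w$ generates $H^1(\RP)$.

For $z_0\in D_\sigma$, restriction to a slice $D_\sigma\times\{z_0\}$ gives an isomorphism
\[
H^q(F_\sigma,F'_\sigma)\cong H^q(D_\sigma,D_\sigma\setminus\{z_0\}).
\]
By excision, the open embeddings $D_\sigma\to D_\tau$ therefore induce isomorphisms on these groups.

Filter the pair $(E(F),E(F'))$ by the preimages of the skeleta of $X/A$. In the resulting spectral sequence the rows below the $q$th vanish, and $E_2^{0,q}=H^0(X/A)=\F$. Hence there is a class in $H^q(E(F),E(F'))$ that restricts to the Thom class over each vertex. Let $e$ be its image in $H^q(E(F))$. By construction, $e$ vanishes on $E(F')$.

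The projection $E(F)\to X/A\times\RP$ is a weak equivalence. So we may write
\begin{equation}\label{eq:e}
e=\sum_{j=0}^q c_j\,w^{q-j},\qquad c_j\in H^j(X/A),\quad c_0=1.
\end{equation}
Since $X$ is $q$-acyclic, the map $H^j(BA)\to H^j(X/A)$ is an isomorphism for $j\leq q$. The ring $H^*(BA)$ is the symmetric algebra on the dual of the $\F$-vector space $A$. We thus regard $c_j$ as a homogeneous polynomial of degree $j$ on $A$. Then $c:=\sum_jc_j$ has degree at most $q$, and $c(0)=1$.

\smallskip
\emph{Step 2: if $a\neq0$ and $Z_\sigma\cap Z_{a\sigma}=\emptyset$ for all $\sigma$, then $c(a)=0$.}
Let $W$ be the homotopy colimit of the diagram $\sigma\mapsto Z_\sigma\times Z_{a\sigma}$. It carries an involution that acts by $a$ on chains and interchanges the two factors. The projection $W\to X$ is equivariant, where $\Z/2$ acts on $X$ through $a$. It is also a weak equivalence, since the sets $Z_\sigma\times Z_{a\sigma}$ are contractible. So $W$ is $q$-acyclic, and consequently $w^q\neq0$ in $H^q(S^\infty\times_{\Z/2}W)$.

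By the disjointness assumption, the inclusions $Z_\sigma\times Z_{a\sigma}\subseteq D_\sigma\times D_\sigma$ define a map
\[
S^\infty\times_{\Z/2}W\longrightarrow E(F').
\]
Its composite with the projection to $X/A$ pulls a linear form $\chi\in H^1(BA)$ back to $\chi(a)w$. By~\eqref{eq:e}, the class $e$ therefore pulls back to $c(a)w^q$. As $e$ vanishes on $E(F')$, we get $c(a)=0$.

\smallskip
\emph{Step 3: counting.}
If the proposition fails, then Steps~1 and~2 give $\sum_{a\in A}c(a)=1$. On the other hand, a monomial of degree at most $q$ in $q+1$ variables omits a variable, so its sum over $A$ is zero. This is the counting argument of Chevalley and Warning, and it gives a contradiction.
\end{proof}

\begin{remark}
The rank of $A$ cannot be lowered in Step~3. The polynomial $\prod_{i=1}^q(1+\chi_i)$ vanishes at every nonzero point of $(\Z/2)^q$, where the $\chi_i$ are the coordinates. It is the total Stiefel--Whitney class of the action on $\R^q$ by sign changes.
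\end{remark}

\section{The proof of the obstruction theorem}\label{sec:obstruction}

We use the holonomy twice. At a coarse scale it cannot distinguish the points of a cluster, and gives an invariant diagram of discs. At a fine scale it separates them, and gives a subdiagram that contradicts Proposition~\ref{prop:BU}. Here is the statement again.

\begin{recalled}{thm:obstruction}
Let $S$ be as in Convention~\ref{convention}. If the action of $\Pi$ on $K$ is $q$-obstructed, then $S$ has no foliated embedding of codimension at most $q$.
\end{recalled}

\begin{proof}
Suppose that there is such an embedding. After multiplying the ambient manifold by a Euclidean space, we may assume that the codimension is exactly $q$. Let $(\varphi,h)$ be given by Proposition~\ref{prop:cocycle}, and let $T$ and $\nu$ be as in Definition~\ref{def:obstructed}. For $x\in K$ write $B(x,r)\subseteq\R^q$ for the open ball of radius $r$ about $\varphi(x)$.

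\smallskip
\emph{Step 1: uniform representatives.}
By Definition~\ref{def:cocycle}\,(ii), we can choose open embeddings $\Phi_{s,x}$ representing $h(s,x)$, for $s\in T$ and $x\in K$, that depend on $x$ only through a finite clopen partition of $K$. We take $\Phi_{1,x}$ to be the identity. Thus there is a $\lambda>0$ such that
\begin{equation}\label{eq:constant}
\Phi_{s,x}=\Phi_{s,x'}\quad\text{whenever }\dist(x,x')\leq\lambda.
\end{equation}
There is also an $r>0$ such that every $\Phi_{s,x}$ is defined on $B(x,r)$, and
\begin{equation}\label{eq:compose}
\Phi_{s',sx}\circ\Phi_{s,x}=\Phi_{s's,x}\ \text{ on }B(x,r)\quad\text{whenever }s,s',s's\in T.
\end{equation}
Indeed, for a given $x$ this holds for some radius by the cocycle identity. Half of that radius works for all nearby points, since the three maps are locally constant in $x$. Now use the compactness of $K$.

Next, for every $b\in(0,r]$ there are radii $0<b_0<\dots<b_\nu=b$ and a number $\kappa(b)\in(0,\lambda]$ such that
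\begin{equation}\label{eq:nest}
\Phi_{s,x}\bigl(B(x,b_k)\bigr)\subseteq B(x',b_{k'})\quad\text{whenever }s\in T,\ k<k',\ \dist(sx,x')\leq\kappa(b).
\end{equation}
To see this, use continuity and compactness as above to choose the $b_k$, by downward induction, so that $\Phi_{s,x}(B(x,b_k))\subseteq B(sx,b_{k+1}/2)$ for all $s$ and $x$. Then choose $\kappa(b)$ so that points at distance at most $\kappa(b)$ have images under $\varphi$ at distance less than $b_0/2$. For $b=r$ we denote the radii by $r_0<\dots<r_\nu$.

\smallskip
\emph{Step 2: the choice of constants.}
Choose $\delta\in(0,\kappa(r)/3]$ so small that $0<\dist(x,x')\leq\delta$ implies
\begin{equation}\label{eq:delta}
0<|\varphi(x)-\varphi(x')|<r_0/2\qquad\text{and}\qquad\dist(sx,sx')\leq\kappa(r)/3\ \text{ for all }s\in T.
\end{equation}
The first strict inequality uses the local injectivity of $\varphi$. Let $\eta$ be given by Definition~\ref{def:obstructed}. By compactness there is a $b\in(0,r_0/2)$ such that
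\begin{equation}\label{eq:apart}
|\varphi(x)-\varphi(x')|\geq2b\quad\text{whenever }\eta\leq\dist(x,x')\leq\delta.
\end{equation}
Put $\varepsilon=\min\{\delta,\kappa(b)\}$, and take $P$, $(s_{\tau\sigma})$ and $(x_\sigma)$ from Definition~\ref{def:obstructed}. Let $\ell(\sigma)\in\{0,\dots,\nu\}$ be the greatest length of a chain with top element $\sigma$. The function $\ell$ is strictly increasing and $A$-invariant.

\smallskip
\emph{Step 3: the large discs.}
Choose a representative $\ol\sigma$ in each orbit $A\sigma$ and put $y_\sigma=x_{\ol\sigma}$. Then $y_{a\sigma}=y_\sigma$ and $\dist(x_\sigma,y_\sigma)\leq\delta$. For $\sigma<\tau$ and $s=s_{\tau\sigma}$ we have
\[
\dist(sy_\sigma,y_\tau)\leq\dist(sy_\sigma,sx_\sigma)+\dist(sx_\sigma,x_\tau)+\dist(x_\tau,y_\tau)\leq\kappa(r).
\]
Define $D_\sigma=B(y_\sigma,r_{\ell(\sigma)})$. By~\eqref{eq:nest}, the map $\Phi_{s,y_\sigma}$ restricts to an open embedding $D_\sigma\to D_\tau$. Since $\kappa(r)\leq\lambda$, we have $\Phi_{s',y_\tau}=\Phi_{s',sy_\sigma}$ for all $s'\in T$. So by~\eqref{eq:compose} these embeddings form a diagram of $q$-discs. It is invariant, because the points $y_\sigma$, the function $\ell$ and the labelling are invariant.

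\smallskip
\emph{Step 4: the small discs.}
Define $Z_\sigma=B(x_\sigma,b_{\ell(\sigma)})$. It lies in $D_\sigma$, by~\eqref{eq:delta} and because $b<r_0/2$. By~\eqref{eq:constant} the map $D_\sigma\to D_\tau$ is a restriction of $\Phi_{s,x_\sigma}$, and by~\eqref{eq:nest} it takes $Z_\sigma$ into $Z_\tau$. Thus $Z$ is a subdiagram. By~\eqref{eq:apart}, the balls $Z_\sigma$ and $Z_{a\sigma}$ are disjoint for all $\sigma$ and all nontrivial $a$. This contradicts Proposition~\ref{prop:BU}.
\end{proof}

\section{A residually finite group with highly connected subgroups}\label{sec:group}

In this section we prove Theorem~\ref{thm:group}. Let $f(t)=t^2+t+1\in\F[t]$, and define $f_0=t$ and $f_{n+1}=f(f_n)$. Since $f(0)=f(1)=1$, we have $f_j\equiv1\pmod{f_i}$ for $j>i$. So the $f_n$ are nonconstant and pairwise coprime.

\subsection{The subgroups}
For $q\geq1$ put
\[
\cO_q=\F[t,f_0^{-1},\dots,f_q^{-1}],\qquad \Lambda_q=\cO_q\rtimes\Z^{q+1},
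\]
where the basis of $\Z^{q+1}$ acts by multiplication by $f_0,\dots,f_q$. The additive group $\cO_q$ is an infinite elementary abelian $2$-group.

The next lemma is a variant of results of Bux~\cite{Bux} and Bartholdi--Neuhauser--Woess~\cite{BNW}, and the action on a product of trees is theirs. We include a proof because the $f_i$ need not be irreducible.

\begin{lemma}\label{lem:finiteness}
The group $\Lambda_q$ is of type $F_{q+1}$.
\end{lemma}

\begin{proof}
It suffices to find a cocompact cellular action with finite stabilisers on a $q$-connected complex~\cite[Section~7.3]{Geoghegan}.

For $0\leq i\leq q$ and $n\in\Z$, let $V_i^n$ be the group of those $b\in\cO_q$ for which $f_i^nb$ has no pole at a root of $f_i$. Let $V_\infty^n$ be the group of those $b\in\cO_q$ with $\deg b\leq n$. For each $i\in\{0,\dots,q,\infty\}$, the $V_i^n$ increase with $n$ and exhaust $\cO_q$. The successive indices are $2^{d_i}$, where $d_i=\deg f_i$ for $i\leq q$ and $d_\infty=1$.

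Let $\cT_i$ be the graph whose vertices of level $n$ are the cosets of $V_i^n$, each joined to the coset of $V_i^{n+1}$ containing it. This is a locally finite tree in which each vertex has exactly one upward edge. Let $\cT$ be the product of these $q+2$ trees. Define $\beta\colon\cT\to\R$ by $\beta=\sum_id_in_i$, where $n_i$ is the level in $\cT_i$, extended affinely over edges.

The affine action of $\Lambda_q$ on $\cO_q$ induces an action on $\cT$. Multiplication by $\prod_j f_j^{k_j}$ lowers $n_i$ by $k_i$ for $i\leq q$, and raises $n_\infty$ by $\sum_jd_jk_j$. So $\beta$ is invariant. An element fixing a vertex preserves all levels, and hence is translation by some $b\in\bigcap_iV_i^{n_i}$. Then $b\prod_{i\leq q}f_i^{n_i}$ is a polynomial of degree at most the value of $\beta$ at that vertex. Thus stabilisers are finite.

There are finitely many orbits of vertices $(b_i+V_i^{n_i})_i$ with a given value $m$ of $\beta$. Indeed, after a multiplication we have $n_i=0$ for $i\leq q$, and then $n_\infty=m$. By partial fractions, after a translation we may take $b_i=0$ for $i\leq q$. After a further translation by a polynomial, $b_\infty\in V_\infty^{-1}$. Only finitely many cosets of $V_\infty^m$ meet $V_\infty^{-1}$, which proves the claim. Since $\cT$ is locally finite, it follows that $\Lambda_q$ acts cocompactly on the polyhedral complex $\beta^{-1}(0)$.

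Moving the coordinate in $\cT_\infty$ upwards gives a deformation retraction of $\beta^{-1}(-\infty,0]$ onto $\beta^{-1}(0)$. The function $\beta$ is affine on cubes, nonconstant on edges, and integral on vertices. By the Morse lemma of Bestvina and Brady~\cite[Section~2]{BB}, for each integer $m$ the space $\beta^{-1}(-\infty,m+1]$ is obtained from $\beta^{-1}(-\infty,m]$, up to homotopy, by coning off descending links. Each descending link is a join of $q+2$ nonempty finite sets, and so is $q$-connected. Hence the inclusion $\beta^{-1}(-\infty,0]\to\cT$ induces bijections on $\pi_j$ for $j\leq q$. As $\cT$ is contractible, $\beta^{-1}(0)$ is $q$-connected.
\end{proof}

\subsection{The construction}

Let $J=\Z[x,x^{-1},(1+x)^{-1}]$ and let $\Gamma=J\rtimes\Z^2$, where $(i,j)$ acts by multiplication by $x^i(1+x)^j$. This is Baumslag's group, and it is finitely presented~\cite{Baumslag}.

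Put $\theta=x(1+x)$ and $R=\Z[\theta^{\pm1}]$. Since $J=\Z[x][\theta^{-1}]$ and $\theta$ is monic of degree two in $x$, we have
\begin{equation}\label{eq:free}
J=R\oplus Rx.
\end{equation}
Let $\zeta=(1,1)\in\Z^2$ and $H=R\rtimes\langle\zeta\rangle\leq\Gamma$. We write $u_n$ for $\theta^n\in R$, regarded as an element of the multiplicatively written group $H$. The $u_n$, for $n\in\Z$, are a basis of the free abelian group $R$, and $\zeta u_n\zeta^{-1}=u_{n+1}$.

\begin{construction}\label{con:G}
Define the commutative ring
\[
\cO=\F[t_n^{\pm1}\mid n\in\Z]\big/\bigl(t_{n+1}-f(t_n)\mid n\in\Z\bigr).
\]
Let $H$ act on the additive group of $\cO$, with $u_n$ acting as multiplication by $t_n$ and $\zeta$ as the ring automorphism $t_n\mapsto t_{n+1}$. Set
\[
G=\Gamma*_H(\cO\rtimes H).
\]
\end{construction}

The generators and relations of $\cO$ with $n\geq k$ define the subring of $\F(t_k)$ obtained from $\F[t_k]$ by inverting all the $f_j(t_k)$. The ring $\cO$ is the direct limit of these rings as $k\to-\infty$. The maps in the limit are injective, because $f$ is nonconstant. So $\cO$ is a domain, and each of its elements is a rational function of some $t_k$. Setting $t=t_0$, we obtain inclusions
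\begin{equation}\label{eq:inclusion}
\Lambda_q=\cO_q\rtimes\langle u_0,\dots,u_q\rangle\ \leq\ \cO\rtimes H\ \leq\ G.
\end{equation}

\subsection{Finite presentation}

We write ${}^ga=gag^{-1}$. The induction in the next proof is Baumslag's commutation argument~\cite{Baumslag}.

\begin{lemma}\label{lem:fp}
The group $G$ is obtained from $\Gamma$ by adding one generator $a$ and the five relations
\begin{equation}\label{eq:relations}
a^2=[a,\zeta]=[a,{}^{u_0}a]=[a,{}^{u_0^2}a]=1,\qquad {}^{u_1}a=a\cdot{}^{u_0}a\cdot{}^{u_0^2}a.
\end{equation}
In particular $G$ is finitely presented.
\end{lemma}

\begin{proof}
Let $E$ be obtained from $H$ by adding $a$ and the relations~\eqref{eq:relations}. Sending $a$ to $1\in\cO$ defines a homomorphism $E\to\cO\rtimes H$, and it suffices to show that this is an isomorphism. We have $E=N\rtimes H$, where $N$ is the normal closure of $a$. Since $a$ commutes with $\zeta$, the group $N$ is generated by the elements ${}^ga$ with $g\in R$. For the same reason, \eqref{eq:relations} holds with $(u_0,u_1)$ replaced by $(u_n,u_{n+1})$, for every $n$.

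Fix $k\in\Z$, put $a_i={}^{u_k^i}a$, and let $N_k=\langle a_i\mid i\in\Z\rangle$. We claim that $N_k$ is abelian. Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\leq m$; this holds for $m=2$. Conjugating the relation $[a_0,a_{m-1}]=1$ by $u_{k+1}$, which commutes with $u_k$, gives
\[
[a_0a_1a_2,\ a_{m-1}a_ma_{m+1}]=1.
\]
For $m\geq2$, each of $a_1,a_2,a_{m-1},a_m$ commutes with all of $a_0,\dots,a_{m+1}$. So $[a_0,a_{m+1}]=1$. Conjugating by powers of $u_k$ completes the induction.

Next, conjugation by $u_n$ maps $N_k$ into itself for all $n\geq k$. This is clear for $n=k$. If it holds for $n$, then ${}^{u_{n+1}}a=a\cdot{}^{u_n}a\cdot{}^{u_n^2}a$ lies in $N_k$. It then holds for $n+1$, because $u_k$ commutes with $u_{n+1}$ and normalises $N_k$.

Given $g,g'\in R$, there are $v\in R$ and $k\in\Z$ such that $vg$ and $vg'$ are products of nonnegative powers of the $u_n$ with $n\geq k$. Then ${}^{vg}a$ and ${}^{vg'}a$ lie in $N_k$, so ${}^ga$ and ${}^{g'}a$ commute. Hence $N$ is abelian of exponent two. It is a cyclic module over $\F[t_n^{\pm1}\mid n\in\Z]$, with $t_n$ acting as conjugation by $u_n$. Its generator $a$ is annihilated by every $t_{n+1}-f(t_n)$. We obtain a surjection $\cO\to N$ whose composite with $N\to\cO$ is the identity. So $N\to\cO$ is an isomorphism.
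\end{proof}

\subsection{Residual finiteness}

Finite quotients of $\cO$ come from periodic orbits of $f$. This use of periodic points over finite fields follows Borisov and Sapir~\cite{BS}.

\begin{lemma}\label{lem:ring}
Given finitely many nonzero elements of $\cO$, there is an $H$-invariant ideal of finite index that contains none of them.
\end{lemma}

\begin{proof}
Let $m$ be odd, so that $1\in\mathbb{F}_{2^m}$ has trace one over $\F$. Then $f(\alpha)$ has trace one for every $\alpha\in\mathbb{F}_{2^m}$. Moreover $f(\alpha)=f(\alpha')$ only if $\alpha+\alpha'\in\{0,1\}$. So $f$ permutes the $2^{m-1}$ elements of trace one. It follows that $f$ has infinitely many periodic points in the algebraic closure of $\F$. The point $0$ is not one of them.

Let $(\alpha_n)_{n\in\Z}$ be a periodic orbit, of period $l$. Then $t_n\mapsto(\alpha_{n+i})_{i\in\Z/l}$ defines a homomorphism from $\cO$ to the finite ring $\F(\alpha_0)^l$. It intertwines $\zeta$ with a cyclic permutation of the coordinates, so its kernel is $H$-invariant. The product of the given elements is a nonzero rational function of some $t_k$. Choose the orbit so that $\alpha_k$ is not a zero of this function.
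\end{proof}

\begin{lemma}\label{lem:rf}
The group $G$ is residually finite.
\end{lemma}

\begin{proof}
For $m\geq2$ let $I_m\subseteq R$ be the ideal $(m,\theta^m-1)$. By~\eqref{eq:free}, the ring $J_m=J/I_mJ$ is finite and equals $(R/I_m)\oplus(R/I_m)x$. Put $l_m=m\,|J_m^\times|$ and
\[
\Gamma_m=J_m\rtimes(\Z/l_m)^2.
\]
This is a finite quotient of $\Gamma$. Let $H_m$ be the image of $H$ in it. We need two observations.

\begin{enumerate}[(a)]
\item For all large $m$, a given nontrivial element of $\Gamma$ has nontrivial image in $\Gamma_m$, and a given element of $\Gamma\setminus H$ has image outside $H_m$. Indeed, a nonzero element of $R$ lies outside $I_m$ for all large $m$. Moreover $(r+r'x,(i,j))$ lies in $H$ exactly when $r'=0$ and $i=j$, while its image lies in $H_m$ exactly when $r'\in I_m$ and $i\equiv j\pmod{l_m}$.
\item A homomorphism from $H$ to a finite group of order dividing $m$ factors through $H_m$. Indeed, it kills $mR$ and $\zeta^m$, and hence also $[\zeta^m,R]=(\theta^m-1)R$. So it kills the kernel $I_m\rtimes\langle\zeta^{l_m}\rangle$ of $H\to H_m$.
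\end{enumerate}

Let $g\in G$ be nontrivial. If $g\in\Gamma$, use (a) and the retraction $G\to\Gamma$ that kills $\cO$. Otherwise we can write
\[
g=\gamma_0b_1\gamma_1\cdots b_k\gamma_k,\qquad k\geq1,\quad b_i\in\cO\setminus\{0\},\quad \gamma_i\in\Gamma,\quad\gamma_1,\dots,\gamma_{k-1}\notin H.
\]
By Lemma~\ref{lem:ring} there is a finite $H$-equivariant quotient $\ol\cO$ of $\cO$ in which every $b_i$ is nonzero. By (a) and (b), we can choose $m$ so that $H$ acts on $\ol\cO$ through $H_m$ and $\gamma_1,\dots,\gamma_{k-1}$ have images outside $H_m$. By the normal form theorem for amalgams, $g$ has nontrivial image in
\[
\Gamma_m*_{H_m}(\ol\cO\rtimes H_m).
\]
An amalgam of two finite groups is virtually free~\cite[Section~II.2.6]{Serre}, and hence residually finite. So $g$ survives in a finite quotient of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $G$ from Construction~\ref{con:G} and the subgroups~\eqref{eq:inclusion}. Apply Lemmas~\ref{lem:finiteness}, \ref{lem:fp} and~\ref{lem:rf}.
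\end{proof}

\section{Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:obstruction}, it suffices to show that the action on $K=\varprojlim\Pi/\Pi_i$ is $q$-obstructed. Give $K$ the $\Pi$-invariant ultrametric in which two points have distance $2^{-i}$ if they first differ in $\Pi/\Pi_i$.

Let $P$ be the poset of simplices of $X$, and let $\nu=\dim Y$. Then $P$ is $q$-acyclic and $\Lambda$ acts freely on it. Choose a lift to the universal cover $\wt Y$ of each simplex of $Y$. Every simplex $\wt\sigma$ of $\wt Y$ is the translate of a chosen lift by a unique element $g(\wt\sigma)\in\pi_1(Y)$, and $g(\gamma\wt\sigma)=\gamma g(\wt\sigma)$ for $\gamma\in\pi_1(Y)$. For $\sigma\leq\tau$ in $P$, choose lifts $\wt\sigma\leq\wt\tau$ and put
\[
s_{\tau\sigma}=\rho\bigl(g(\wt\tau)^{-1}g(\wt\sigma)\bigr).
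\]
This depends only on the images of $\sigma$ and $\tau$ in $Y$. So it is a $\Lambda$-invariant labelling with values in a finite set $T\subseteq\Pi$.

Let $A_\infty\leq\Lambda$ be an elementary abelian $2$-subgroup and let $x_*\in K$ have infinite $A_\infty$-orbit. Put
\[
x_\sigma=\rho(g(\wt\sigma))^{-1}x_*.
\]
By (ii) this does not depend on the lift $\wt\sigma$. We have $s_{\tau\sigma}x_\sigma=x_\tau$, so $(x_\sigma)$ is an $\varepsilon$-pseudo-orbit for every $\varepsilon$. Since the metric is invariant,
\begin{equation}\label{eq:displacement}
\dist(x_\sigma,x_{a\sigma})=\dist(x_*,ax_*)\qquad\text{for all }\sigma\in P,\ a\in\Lambda.
\end{equation}

Let $\delta>0$. The closed $\delta$-balls form a finite invariant partition of $K$. So the elements $a\in A_\infty$ with $\dist(x_*,ax_*)\leq\delta$ form a subgroup $A'$ of finite index. By (iii), the stabiliser of $x_*$ has infinite index in the $\F$-vector space $A'$. Choose a subspace $A\leq A'$ of dimension $q+1$ that meets this stabiliser trivially. Let $\eta>0$ be the minimum of $\dist(x_*,ax_*)$ over the nontrivial $a\in A$. By~\eqref{eq:displacement}, all the conditions of Definition~\ref{def:obstructed} hold.
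\end{proof}

We can now prove the main theorem, which we restate.

\begin{recalled}{thm:main}
For every $p\geq4$ there is a closed, oriented, smooth $p$-manifold whose universal solenoid $S$ has simply connected leaves and has no foliated embedding of any codimension. In particular, $S$ is not homeomorphic to a minimal set, or to any other union of leaves, of a $p$-dimensional topological foliation of a manifold.
\end{recalled}

\begin{proof}
Let $G$ be as in Theorem~\ref{thm:group}. Since $G$ is finitely presented and $p\geq4$, it is the fundamental group of a closed, oriented, smooth $p$-manifold $M$. Since $G$ is also infinite and residually finite, its profinite completion $K$ is a Cantor set on which $G$ acts freely. So every leaf of the universal solenoid $S$ is a copy of $\wt M$.

Let $q\geq1$. Choose a finite simplicial complex $Y$ with fundamental group $\Lambda_q$ and $q$-connected universal cover $X$. Let $\rho\colon\Lambda_q\to G$ be the inclusion. The infinite elementary abelian $2$-subgroup of $\Lambda_q$ acts freely on $K$, so its orbits are infinite. By Theorem~\ref{thm:criterion}, there is no foliated embedding of $S$ of codimension at most $q$. As $q$ was arbitrary, this proves the first assertion. The second follows from Lemma~\ref{lem:saturated}.
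\end{proof}

\section{Examples and applications}\label{sec:applications}

\subsection{Aspherical solenoids}

\begin{proof}[Proof of Corollary~\ref{cor:aspherical}]
We may assume that $q\geq1$. Let $Y_0$ be a finite simplicial complex with fundamental group $\Lambda_q$ and $q$-connected universal cover. We use the Kan--Thurston theorem~\cite{KT} in the finite form due to Maunder~\cite{Maunder}. It gives a finite aspherical simplicial complex $Y$ and a map $Y\to Y_0$ that is surjective on $\pi_1$ and induces an isomorphism on homology with every local coefficient system on $Y_0$. Hence the pullback $X\to Y$ of the universal cover of $Y_0$ is $q$-acyclic, with deck group $\Lambda_q$.

By Davis's reflection group trick~\cite[Section~11.1]{Davis}, there are a closed aspherical manifold $M$ and maps $Y\to M\to Y$ whose composite is homotopic to the identity. The group $\Lambda_q$ is finitely generated, and it is residually finite as a subgroup of $G$. Let $K$ be its profinite completion, and let $\pi_1(M)$ act on $K$ through the surjections $\pi_1(M)\to\pi_1(Y)\to\Lambda_q$. The suspension is a homogeneous solenoid over $M$, and each leaf is a regular covering of $M$ with deck group $\Lambda_q$. Apply Theorem~\ref{thm:criterion}, with $\rho$ induced by $Y\to M$.
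\end{proof}

\subsection{Tiling spaces}

Fix $p\geq4$, and put $n=p-1$ and $q=p-3$. Distances in Euclidean space are measured in the supremum norm. The group $\Z^p$ acts on $\{0,1\}^{\Z^p}$ by $(v\cdot x)(v')=x(v+v')$. Two distinct configurations have distance $2^{-m}$, where $m$ is the least norm of a site at which they differ. We identify $\Z^n$ with $\Z^n\times\{0\}\subseteq\Z^p$.

We use a Toeplitz construction that leaves one hyperplane free.

\begin{construction}\label{con:subshift}
Let $\xi_0,\xi_1,\dots$ be a list of the elements of $\{0,1\}^{\Z^n}$ with finite orbit, in which each appears infinitely often. For $\omega\in\{0,1\}^{\Z^n}$ define $x^\omega\in\{0,1\}^{\Z^n\times\Z}$ by
\[
x^\omega(v,j)=\begin{cases}\omega(v)&\text{if }j=0,\\ \xi_k(v)&\text{if $j$ is an odd multiple of }2^k.\end{cases}
\]
Let $K$ be the closure of the set of all translates of all the $x^\omega$.
\end{construction}

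\begin{lemma}\label{lem:minimal}
The action of $\Z^p$ on $K$ is minimal and free. In particular $K$ is a Cantor set.
\end{lemma}

\begin{proof}
Fix $\omega$ and $m$. Choose $k$ such that $2^k>m$ and $\xi_k$ agrees with $\omega$ on $[-m,m]^n$. Let $v\in\Z^n$ lie in the finite index subgroup that fixes $\xi_0,\dots,\xi_k$, and let $j$ be an odd multiple of $2^k$. Then for every $\omega'$, the translate $(v,j)\cdot x^{\omega'}$ agrees with $x^\omega$ on $[-m,m]^p$. So each finite pattern that occurs in $K$ occurs in all the $x^{\omega'}$ with uniformly bounded gaps, and hence in every point of $K$. This proves minimality.

A translation that fixes a point fixes its orbit closure pointwise, and so fixes all of $K$. Since $K$ contains two points that differ at exactly one site, the translation is trivial.
\end{proof}

Let $A=\{0,1\}^{q+1}$, written additively, and let $m\geq1$. For a closed cube $Q$, of any dimension, in the unit cubical structure on $\R^n$, let $W_Q\subseteq\Z^n$ be the set of lattice points at distance at most $m$ from $Q$. Let $C_m$ be the cube complex with one cube $(Q,\alpha)$ for each $Q$ and each function $\alpha\colon W_Q\to A$. The faces of $(Q,\alpha)$ are the cubes $(Q',\alpha|_{W_{Q'}})$, for the faces $Q'$ of $Q$. The group $A$ acts freely on the set of cubes by adding constants to $\alpha$.

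\begin{lemma}\label{lem:acyclic}
The $(n-1)$-skeleton of $C_m$ is $q$-acyclic.
\end{lemma}

\begin{proof}
The cubes over $Q$ contribute the summand $\bigotimes_{c\in W_Q}\F[A]$ to the cellular chain complex. Passing to a face applies the augmentation to the factors that are forgotten. Write $\F[A]=\F\cdot[0]\oplus I$, where $I$ is the augmentation ideal. The chain complex then splits as a direct sum over the finite sets $U\subseteq\Z^n$ of positions in which the summand $I$ is chosen.

The summand for $U=\emptyset$ is the chain complex of $\R^n$. Suppose that $U\neq\emptyset$, and let $\mu_i^-$ and $\mu_i^+$ be the least and the greatest $i$th coordinate of a point of $U$. Then $U\subseteq W_Q$ if and only if the relative interior of $Q$ lies in the open box
\[
\{y\in\R^n\mid\mu_i^+-m-1<y_i<\mu_i^-+m+1\text{ for all }i\}.
\]
If this box is empty then the summand for $U$ is zero. Otherwise it is the tensor product of $I^{\otimes U}$ with the chain complex of the closed box relative to its boundary, and it has homology only in degree $n$. So $C_m$ has reduced homology only in degree $n$, and its $(n-1)$-skeleton has none in degrees at most $n-2=q$.
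\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Take $K$ from Construction~\ref{con:subshift}. By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:obstruction}, it suffices to show that the action is $q$-obstructed. We use $T=\{-1,0,1\}^n$ and $\nu=n-1$.

Given $\delta$, choose an integer $r\geq1$ with $2^{-r}\leq\delta$. Put $L=2r+q$ and $\eta=2^{-L}$. The \emph{marked sites} of $c\in\Z^n$ are the $q+1$ points
\[
Lc+(r+i,r,\dots,r),\qquad 0\leq i\leq q.
\]
They lie in $Lc+[0,L]^n$, at distance at least $r$ from every point that has a coordinate in $L\Z$. For a finite set $W\subseteq\Z^n$ and a function $\alpha\colon W\to A$, let $\omega(\alpha)\in\{0,1\}^{\Z^n}$ display the $q+1$ digits of $\alpha(c)$ at the marked sites of each $c\in W$, and be zero elsewhere.

Given $\varepsilon$, choose $m\geq1$ with $2^{-m}\leq\varepsilon$. Scale the $(n-1)$-skeleton of $C_m$ by the factor $L$ and subdivide it into unit cubes. Let $P$ be the poset of these unit cubes. It has dimension $\nu$, it carries a free action of $A$, and it is $q$-acyclic by Lemma~\ref{lem:acyclic}.

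For $\sigma\in P$, let $(Q,\alpha)$ be the smallest cube of $C_m$ whose subdivision contains $\sigma$. The image of $\sigma$ in $\R^n$ is a unit cube in $LQ$. Let $v_\sigma\in\Z^n$ be its vertex with the smallest coordinates. Define
\[
s_{\tau\sigma}=v_\tau-v_\sigma,\qquad x_\sigma=v_\sigma\cdot x^{\omega(\alpha)}.
\]
The $s_{\tau\sigma}$ form an $A$-invariant $T$-labelling.

Let $\sigma\leq\tau$, and let $(Q',\alpha')$ be the cube associated with $\tau$. Then $\alpha'$ extends $\alpha$. So $\omega(\alpha)$ and $\omega(\alpha')$ differ only at marked sites of points $c\notin W_Q$. These sites have distance at least $mL$ from $LQ$, and hence distance at least $mL-1\geq m$ from $v_\tau$. Therefore
\[
\dist(s_{\tau\sigma}x_\sigma,x_\tau)=\dist\bigl(v_\tau\cdot x^{\omega(\alpha)},\,v_\tau\cdot x^{\omega(\alpha')}\bigr)\leq2^{-m}\leq\varepsilon.
\]

Finally let $a\in A$ be nonzero, so that $x_{a\sigma}=v_\sigma\cdot x^{\omega(\alpha+a)}$. The configurations $\omega(\alpha)$ and $\omega(\alpha+a)$ differ only at marked sites. Since $\dim Q<n$, the point $v_\sigma$ has a coordinate in $L\Z$. Hence $\dist(x_\sigma,x_{a\sigma})\leq2^{-r}\leq\delta$. On the other hand, let $c\in W_Q$ be the vertex of $Q$ with the smallest coordinates. The two configurations differ at some marked site of $c$, and both this site and $v_\sigma$ lie in $Lc+[0,L]^n$. Hence $\dist(x_\sigma,x_{a\sigma})\geq2^{-L}=\eta$. This verifies Definition~\ref{def:obstructed}.
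\end{proof}

\end{document}
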